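\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation_remark}{Notation remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\oS}{\overline{S}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\nH}[1]{\norm{#1}_{\dot H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{The strong Szeg\H{o} theorem at optimal regularity for circular Jacobi $\beta$-ensembles and Hua--Pickrell point processes}
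\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\beta>0$ we find all Sobolev spaces $H_p$ on which the strong Szeg\H{o} theorem holds for the circular $\beta$-ensemble and for the $\mathrm{Sine}_\beta$ process. The classical space $H_{1/2}$ works if and only if $\beta<4$. For $\beta=4$ the condition is $p>1/2$, and for $\beta>4$ it is $p\ge 1-2/\beta$. When the condition fails, the additive functionals of a generic function are not even tight. The limit theorems allow a Fisher--Hartwig singularity. They therefore cover the Hua--Pickrell processes, the $\beta$-analogues of the determinantal process with the confluent hypergeometric kernel.
\end{abstract}

\section{Introduction}
Let $\beta>0$ and $s\in\mathbb{C}$, $\Re s>-1/2$. The circular Jacobi $\beta$-ensemble $\P_n^{\beta,s}$ is the law of $n$ points $z_j=e^{i\theta_j}$, $\theta_j\in(-\pi,\pi]$, with density proportional to
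\begin{equation}\label{eq:density}
\prod_{i<j}\abs{z_i-z_j}^\beta\prod_{j}(1-z_j)^{\bar s}(1-\bar z_j)^{s}.
\end{equation}
The case $s=0$ is the circular $\beta$-ensemble. As $n\to\infty$, the configuration $\{n\theta_j\}$ converges in law to a point process $\P^{\beta,s}$ on $\R$, called the Hua--Pickrell process \cite{KS,LV}. For $s=0$ this is $\mathrm{Sine}_\beta$. For $\beta=2$ it is the determinantal process with the confluent hypergeometric kernel \cite{BO,BNR}.

On the circle $\T$ and on the line we write $S_f$ for the sum of the values of $f$ over the points, and $\oS_f=S_f-\E S_f$. For functions on $\R$ with unbounded support, $\oS_f$ is defined by continuity (see Section~\ref{sect:conclusion}). Our Fourier conventions are
\[
f_k=\frac1{2\pi}\int_{-\pi}^{\pi}f(\theta)e^{-ik\theta}d\theta,\qquad
\hat f(\lambda)=\frac1{2\pi}\int_\R f(x)e^{-i\lambda x}dx.
\]
The Sobolev spaces $H_p(\T)$ and $H_p(\R)$ consist of complex-valued functions and have squared norms $\sum(1+\abs k)^{2p}\abs{f_k}^2$ and $\int(1+\abs\lambda)^{2p}\abs{\hat f(\lambda)}^2d\lambda$. We call the exponent $p$ \emph{admissible} if
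\[
p\ge\frac12\ \text{ for }\beta<4,\qquad p>\frac12\ \text{ for }\beta=4,\qquad p\ge1-\frac2\beta\ \text{ for }\beta>4.
\]

\begin{theorem}\label{th:circle}
If $p$ is admissible and $f\in H_p(\T)$, then
\[
\lim_{n\to\infty}\E_n^{\beta,s}e^{\oS_f}=\exp\Bigl(\frac2\beta\sum_{k\ge1}kf_kf_{-k}\Bigr).
\]
Moreover, $\E_n^{\beta,s}S_f=nf_0-\frac2\beta\sum_{k\ge1}(sf_k+\bar sf_{-k})e^{-k/n}+o(1)$.
\end{theorem}

\begin{theorem}\label{th:line}
Let $p$ be admissible and $f\in H_p(\R)$. If $\beta\ge4$, suppose also that $f$ has compact support. Then
\[
\lim_{R\to\infty}\E^{\beta,s}e^{\oS_{f(\cdot/R)}}=\exp\Bigl(\frac2\beta\int_0^\infty\lambda\hat f(\lambda)\hat f(-\lambda)\,d\lambda\Bigr).
\]
\end{theorem}

Applied to complex multiples of a real function, these theorems give the central limit theorem together with convergence of all exponential moments. For a real square integrable function outside $H_{1/2}$ the right-hand sides are infinite, so only $p\ge1/2$ is relevant. In this range admissibility cannot be weakened, even if one asks only for convergence in law.

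\begin{theorem}\label{th:sharp}
Let $s=0$ and suppose that $p\ge1/2$ is not admissible. Then for a residual set of real $f\in H_p(\T)$ the laws of $\oS_f$ under $\P_n^{\beta,0}$, $n=2,3,\dots$, are not tight. The same is true for the laws of $\oS_{f(\cdot/R)}$ under $\P^{\beta,0}$, $R=2,3,\dots$, for a residual set in the space of real $f\in H_p(\R)$ supported in $[-\pi,\pi]$.
\end{theorem}

The transition at $\beta=4$ comes from the frequency $n$. The points retain some memory of the regular $n$-gon, and for $\beta>4$ this makes $\sum_jz_j^n$ of size $n^{1-2/\beta}$, whereas the $H_{1/2}$-norm of $z^n$ is only $n^{1/2}$. The content of Theorems~\ref{th:circle} and~\ref{th:line} is that on the Sobolev scale there is no other obstruction, not even for exponential moments.

\subsection{An exponential moment estimate}
Both limit theorems follow from a bound that is uniform in the number of points. For a random variable $X$ and a finite measure $\mu$ put
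\[
\norm X_{\psi,\mu}=\sup_{q\ge1}q^{-1}\norm X_{L_q(\mu)}.
\]
This is the usual subexponential norm. We drop $\mu$ when it is the law of the ensemble.

\begin{theorem}\label{th:estimate}
Let $2\le R\le n$, and let $f\in H_{1/2}(\T)$ vanish for $\pi R/n<\abs\theta\le\pi$, which is no restriction if $R=n$. Under $\P_n^{\beta,s}$ we have
\[
\norm{\oS_f}_\psi^2\le C\sum_{k\in\Z}\Bigl(\abs k+\Lambda_R^2\min\bigl(k^2/n,\,n\bigr)\Bigr)\abs{f_k}^2,\qquad
\Lambda_R=\begin{cases}1,&\beta<4,\\ \ln R,&\beta=4,\\ R^{1/2-2/\beta},&\beta>4,\end{cases}
\]
with $C$ depending only on $\beta$ and $s$. In particular, for $\beta<4$ we have $\norm{\oS_f}_\psi^2\le 2C\sum\abs k\abs{f_k}^2$ for all $f\in H_{1/2}(\T)$.
\end{theorem}

\subsection{Related work}

\textbf{The case $\beta=2$}

For $\beta=2$, $s=0$, Theorem~\ref{th:circle} is the strong Szeg\H{o} theorem in the sharp form due to Ibragimov \cite{I}, and to Johansson \cite{J} for complex functions; see \cite[Chapter~6]{S}. Our starting point is the paper of Gorbunov \cite{G1}. He proves Theorem~\ref{th:line} for $\beta=2$, arbitrary $s$ and $f\in H_2(\R)$, with an exact Fredholm determinant formula for the remainder and a bound on the Kolmogorov--Smirnov distance. His method relies on the determinantal structure. We use different tools and obtain no exact formula.

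\textbf{General $\beta$}

For $s=0$ and sufficiently smooth functions, Theorem~\ref{th:circle} goes back to Johansson \cite{J}. Mesoscopic scales and the $\mathrm{Sine}_\beta$ process were treated by Lambert \cite{La} and Lebl\'e \cite{Le}. Feng, Tian and Wei \cite{FTW} obtained convergence in law when $f'\in L_q(\T)$ for some $q>1$. Limit laws for traces of powers are studied in \cite{JM,Li}, local laws in \cite{BSZ}, and Fisher--Hartwig asymptotics in \cite{CMNN}.

The closest earlier result is Gorbunov's \cite{G2}. Using an expansion in Jack polynomials, he proved the Szeg\H{o} theorem on $H_{1/2}$ for $\beta\le2$, $s=0$, and the corresponding theorem for $\mathrm{Sine}_\beta$. In the other direction, the variances computed by Jiang and Matsumoto \cite{JM} show that $H_{1/2}$ is too large at $\beta=4$, as Lambert \cite{La} observed. To our knowledge, the optimal class for the Szeg\H{o} theorem had not been determined in the literature for any $\beta>2$.

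For bulk test functions of the Gaussian $\beta$-ensemble, a preprint of Zhang \cite{Z} states a central limit theorem in $H_{1/2+\varepsilon}$ for all $\beta$. By Theorem~\ref{th:sharp}, the analogous statement on the circle is false for $\beta>4$. We make no claim about the Gaussian ensemble. Our threshold agrees with the oscillating term $x^{-4/\beta}\cos x$ in the pair correlation function of $\mathrm{Sine}_\beta$, see \cite{F,A}. We do not use those asymptotics.

\textbf{Origins of the method}

We work with the model of Killip and Nenciu \cite{KN}. The fact that its phase is a martingale with a Gaussian limit appears in the work of Chhaibi and Najnudel \cite{CN}. Moving the points along level sets of a function with independent Gamma weights underlies the bead process of Najnudel and Vir\'ag \cite{NV}. Here we use the periodicity of this motion to obtain concentration. The logarithmic complex shift is an idea of McBryan and Spencer \cite{MS}, and complex changes of variables for the unitary ensemble are due to Johansson, see \cite{JL}. Summation over nearest-neighbour graphs comes from the theory of the two-component Coulomb gas \cite{GP,JSW}. Bounds on correlation functions by subharmonicity are familiar for Coulomb gases, see for instance \cite{T}.

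\section{Outline of proof}\label{sect:outline}
\begin{notation_remark}
From now on $n\ge2$, and we use the coordinate $x=n\theta$ on $\T_n=\R/2\pi n\Z$, so that $z=e^{ix/n}$. The distance from $x$ to $0$ in $\T_n$ is $\abs x$, and $\norm\cdot_q$ is the norm of $L_q(\T_n,dx)$. The mode $z^k=e^{i\xi x}$ has \emph{frequency} $\xi=k/n$, and $f_\pm$ are the positive and negative frequency parts of $f$. The letters $C,c$ and the symbols $\lesssim,\gtrsim$ refer to positive constants depending only on $\beta$ and $s$, unless stated otherwise.
\end{notation_remark}

Put
\[
\nH f^2=\sum_k\abs k\abs{f_k}^2,\qquad \norm f_*^2=2\pi n\sum_k\min(k^2/n^2,1)\abs{f_k}^2.
\]
Then $2\pi\nH f^2\le\norm f_2\norm{f'}_2$. The Douglas formula and the Dirichlet principle read
\begin{equation}\label{eq:douglas}
\nH f^2=\frac1{4\pi^2}\iint\frac{\abs{f(x)-f(x')}^2}{\bigl(2n\sin\frac{x-x'}{2n}\bigr)^2}\,dx\,dx'
=\frac1{2\pi}\min_F\int_{\T_n\times\R_+}\abs{\nabla F}^2,
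\end{equation}
where $F$ runs over the extensions of $f$. We shall centre $S_f$ at
\[
m(f)=nf_0-\frac2\beta\sum_{k\ge1}(sf_k+\bar sf_{-k})e^{-k/n}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mean}
m(f)=\frac1{2\pi}\int f\,dx+O(\norm f_2).
\end{equation}

In the four lemmas below the measure is $\P_n^{\beta,s}$. The first is an a priori bound.

\begin{lemma}\label{l:apriori}
For real Lipschitz $g$ we have $\E e^{S_g-m(g)}\le C\exp(\norm{g'}_1+C\nH g^2)$. Consequently,
$\norm{S_g-m(g)}_\psi\lesssim\norm{g'}_1+\nH g$.
\end{lemma}

The main task is to remove the total variation $\norm{g'}_1$ from this bound. We use different arguments on the two sides of the resonant frequency $\xi=1$.

Below the resonance we use a flow that carries each point to its neighbour. The points move with unit speed plus a noise which is independent of their positions. The flow returns the configuration to itself, while the deterministic part of the motion multiplies $e^{i\xi x}$ by $e^{2\pi i\xi}\ne1$. This allows us to express the additive functional through the noise.

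\begin{lemma}\label{l:low}
Let $0<\kappa\le1/4$. If $f$ is real and has only frequencies $\abs\xi\le1-\kappa$, then
\[
\norm{S_f-m(f)}_\psi\lesssim\nH f+\kappa^{-1}\norm f_*.
\]
\end{lemma}

Near and above the resonance we expand $e^{S_f}$ as a sum over subsets of the points, and we push each isolated point of a subset into the complex domain. A point at distance $d$ from the others gains a factor close to $d^{-2/\beta}$. This factor is square summable exactly when $\beta<4$.

\begin{lemma}\label{l:high}
Let $0<\kappa\le1/4$, $0\le\vartheta<1$, $R\ge2$, and put
\[
\gamma=\frac2\beta(1-2\kappa),\qquad\varpi(x)=(1+\abs x/R)^\vartheta,\qquad
\Lambda^2=\sum_{d\ge1}(1+d/R)^{-\vartheta}d^{-2\gamma}.
\]
If $f$ is a real trigonometric polynomial having only frequencies $\abs\xi\ge1-\kappa$, then
\[
\norm{S_f}_\psi\lesssim\nH f+\Lambda\norm{f_+}_{L_2(\varpi)},
\]
where the constant may also depend on $\vartheta$.
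\end{lemma}

These two lemmas give Theorem~\ref{th:estimate}. It then suffices to identify the limit on a dense class.

\begin{lemma}\label{l:smooth}
Let $2\le R\le n$. Let $f\in C^\infty(\T_n)$ be real, vanish for $\abs x>\pi R$, and satisfy $\norm{f^{(j)}}_\infty\le KR^{-j}$ for $0\le j\le4$. Then for $\tau\in\R$
\[
\E e^{i\tau\oS_f}=e^{-\tau^2\nH f^2/\beta}+O(R^{-1/2}),\qquad
\E S_f=nf_0-\frac4\beta\Re\Bigl(s\sum_{k\ge1}f_k\Bigr)+O(R^{-1/2}),
\]
where the constants may also depend on $K$ and $\tau$.
\end{lemma}

\subsection{Structure of the paper}
Section~\ref{sect:KN} describes the Killip--Nenciu model. Section~\ref{sect:measures} introduces the parameter $s$ by a change of measure and proves Lemma~\ref{l:apriori}. Lemmas~\ref{l:low}, \ref{l:high} and~\ref{l:smooth} are proved in Sections~\ref{sect:low}, \ref{sect:high} and~\ref{sect:smooth}. Theorems~\ref{th:circle}, \ref{th:line} and~\ref{th:estimate} are deduced in Section~\ref{sect:conclusion}, and Theorem~\ref{th:sharp} in Section~\ref{sect:sharp}.

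\section{Background on the Killip--Nenciu model}\label{sect:KN}
Under a probability measure $\mathbf P$, let $a_0,a_1,\dots$ be independent rotation invariant complex variables. We take $\abs{a_0}=1$, and for $l\ge1$ we let $\abs{a_l}^2$ have the law $\mathrm{Beta}(1,\beta l/2)$. Define Blaschke products $B_l$ of degree $l$ by
\begin{equation}\label{eq:schur}
B_1(z)=a_0z,\qquad B_{l+1}(z)=z\,\frac{a_l+B_l(z)}{1+\bar a_lB_l(z)}.
\end{equation}
The recursion is the Schur algorithm. Since Schur parameters coincide with Verblunsky coefficients \cite[Chapter~3]{S}, the result of \cite{KN} can be stated as follows.

\begin{theorem}[Killip--Nenciu \cite{KN}]\label{th:KN}
Write
\[
\frac{1+B_n(z)}{1-B_n(z)}=\sum_{j=1}^nw_j\,\frac{z_j+z}{z_j-z},
\]
with the terms in uniformly random order. Then $(z_j)$ has the law $\P_n^{\beta,0}$. The vector $(w_j)$ is independent of $(z_j)$ and has the law $\mathrm{Dirichlet}(\beta/2,\dots,\beta/2)$.
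\end{theorem}

We also need the limit theorem for polynomials.

\begin{theorem}[Johansson \cite{J}; see also \cite{La}]\label{th:J}
For a real trigonometric polynomial $g$ on the unit circle with $g_0=0$, we have $\E_l^{\beta,0}e^{S_g}\to\exp(\nH g^2/\beta)$ as $l\to\infty$.
\end{theorem}

On the circle $B_l=e^{i\Psi_l}$, with $\Psi_l$ smooth and strictly increasing. The points $z_j=e^{ix_j/n}$ solve $B_n=1$, and comparing residues gives $\Psi_n'(x_j)=1/(nw_j)$.

Multiplying all the $a_l$ by $e^{-i\eta}$ multiplies $B_n$ by $e^{-i\eta}$. We call this map the \emph{rotation}; it preserves $\mathbf P$. Let $x_j(\eta)$, $w_j(\eta)$ and $S_g(\eta)$ be the points, weights and additive functionals of $e^{-i\eta}B_n$, with the points labelled continuously in $\eta$. Then
\begin{equation}\label{eq:speed}
\frac{d}{d\eta}x_j(\eta)=nw_j(\eta),\qquad S_g(\eta+2\pi)=S_g(\eta).
\end{equation}
Define
\[
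M_g=\frac1{2\pi}\int_0^{2\pi}S_g(\eta)\,d\eta=\frac1{2\pi}\int g\,d\Psi_n.
\]
During one period the points sweep out arcs with disjoint interiors. Hence
\begin{equation}\label{eq:interlace}
\abs{S_g-M_g}\le\norm{g'}_1.
\end{equation}

\begin{lemma}\label{l:gauss}
For real Lipschitz $g$ we have $\mathbf Ee^{M_g-ng_0}\le\exp(\nH g^2/\beta)$.
\end{lemma}
\begin{proof}
By passing to Fej\'er means, we may assume that $g$ is a trigonometric polynomial with $g_0=0$. We regard it as a fixed function of $z$. By \eqref{eq:schur},
\[
d\Psi_{l+1}=d\Psi_l+d\theta-2\,d\arg(1+\bar a_lB_l).
\]
The function $\arg(1+\bar a_lB_l)$ is bounded and has mean zero given $a_0,\dots,a_{l-1}$. Thus $\frac1{2\pi}\int g\,d\Psi_l$ is a martingale in $l$. Its $l$-th term is an average over $\eta$ of variables, each of which has the law of $S_g$ under $\P_l^{\beta,0}$. Two applications of Jensen's inequality give $\mathbf Ee^{M_g}\le\E_l^{\beta,0}e^{S_g}$ for $l\ge n$. Now let $l\to\infty$ and use Theorem~\ref{th:J}.
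\end{proof}

\section{Changes of measure and proof of Lemma \ref{l:apriori}}\label{sect:measures}
Put $r=e^{-1/n}$ and
\[
U=2\Re\bigl(\bar s\ln(1-z)\bigr),\qquad V=2\Re\bigl(\bar s\ln(1-rz)\bigr),\qquad c_n=e^{-\nH V^2/\beta}\asymp n^{-2\abs s^2/\beta}.
\]
We work with three finite measures:
\[
\mu_0=c_ne^{M_V}\mathbf P,\qquad\mu_1=c_ne^{S_V}\mathbf P,\qquad\mu_2=c_ne^{S_U}\mathbf P.
\]
For $s=0$ they all equal $\mathbf P$. In general, $\mu_0$ is invariant under the rotation. Under $\mu_1$ the weights are still Dirichlet and independent of the points. Under $\mu_2$ the points have a density proportional to \eqref{eq:density}, and the Morris integral \cite[Chapter~4]{F} gives the total mass
\[
\int d\mu_2=c_n\prod_{l=0}^{n-1}\frac{\Gamma(1+\beta l/2)\,\Gamma(1+\beta l/2+2\Re s)}{\abs{\Gamma(1+\beta l/2+s)}^2}\asymp1.
\]
So it is enough to prove our upper bounds for $\mu_2$.

For real $g$ we have $\nH{g+V}^2-\nH V^2=\nH g^2+\beta(m(g)-ng_0)$. Lemma~\ref{l:gauss} therefore gives
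\begin{equation}\label{eq:gauss0}
\int e^{M_g-m(g)}d\mu_0\le\exp(\nH g^2/\beta).
\end{equation}

Write $\mu\prec\mu'$ if there are $C$ and $q<\infty$, independent of $n$, such that $\int F\,d\mu\le C\norm F_{L_q(\mu')}$ for all $F\ge0$. This relation is transitive, and it implies $\norm X_{\psi,\mu}\lesssim\norm X_{\psi,\mu'}$. By H\"older's inequality, it holds whenever $d\mu/d\mu'$ is bounded in $L_{1+\varepsilon}(\mu')$ for some $\varepsilon>0$.

\begin{lemma}\label{l:01}
We have $\mu_1\prec\mu_0$ and $\mu_0\prec\mu_1$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the denominator of $B_n$, normalized by $\Phi(0)=1$. Then
\[
\prod_j\bigl(1-z\,\overline{z_j(\eta)}\bigr)=\Phi(z)\bigl(1-e^{-i\eta}B_n(z)\bigr).
\]
Taking logarithms at $z=r$ and averaging over $\eta$, we find $S_V-M_V=2\Re\bigl(s\ln(1-B_n(r))\bigr)$. By rotation invariance of $\mu_0$, whose mass is at most $1$,
\[
\int e^{q(S_V-M_V)}d\mu_0\le e^{\pi\abs{qs}}\sup_{\abs b<1}\int_0^{2\pi}\abs{1-be^{i\eta}}^{2q\Re s}\frac{d\eta}{2\pi}.
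\]
The right-hand side is finite if $2q\Re s>-1$. Take $q=1+\varepsilon$ and $q=-\varepsilon$ with $\varepsilon$ small.
\end{proof}

Combining \eqref{eq:interlace}, \eqref{eq:gauss0} and Lemma~\ref{l:01}, we obtain for real Lipschitz $g$
\begin{equation}\label{eq:apriori1}
\int e^{S_g-m(g)}d\mu_1\le C\exp(\norm{g'}_1+C\nH g^2).
\end{equation}

\begin{lemma}\label{l:ruelle}
The correlation functions of $\mu_1$ satisfy $\rho_N\le C^{N}$ for $N\ge1$. Consequently, for every $h\ge0$,
\begin{equation}\label{eq:ruelle}
\int\prod_j\bigl(1+h(x_j)\bigr)d\mu_1\le Ce^{C\norm h_1}.
\end{equation}
\end{lemma}
\begin{proof}
As a function of $z=z_1$, the density of the points is a multiple of
\[
F(z)=\abs[\big]{(1-rz)^{2\bar s}}\prod_{j\ge2}\abs{1-\bar z_jz}^\beta.
\]
This function is subharmonic in the disc. For $\abs w=1$ we have $\abs{1-w}\le r^{-1/2}\abs{1-rw}$ and $\abs{1-rw}\asymp\abs{1-r^2w}$. So on the circle $F(z)\lesssim F(rz)\le(\omega*F)(x)$, where the Poisson kernel $\omega$ is the periodization of $1/(\pi(1+x^2))$. Applying this in $N$ variables in turn gives
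\[
\rho_N(y_1,\dots,y_N)\le C^N\int\sum_{j_1,\dots,j_N\text{ distinct}}\ \prod_{a=1}^N\omega(x_{j_a}-y_a)\,d\mu_1\le C^N\int e^{S_g}d\mu_1,
\]
where $g=\ln(1+\Omega)$ and $\Omega=\sum_a\omega(\cdot-y_a)$. Since $\abs{\omega'}\le\omega$, we have $\abs{g'}\le g\le\min(\Omega,\sqrt\Omega)$. Also $\norm\Omega_1=N$. Thus $\norm{g'}_1$, $\nH g^2$ and $\abs{m(g)}$ are all $O(N)$, and \eqref{eq:apriori1} proves the first claim. Expanding the product in \eqref{eq:ruelle} gives the second.
\end{proof}

\begin{lemma}\label{l:21}
We have $\mu_2\prec\mu_1$.
\end{lemma}
\begin{proof}
Let $\zeta=(1-r)z/(1-rz)$, so that $1-\zeta=(1-z)/(1-rz)$ and $\abs\zeta\lesssim(1+\abs x)^{-1}$. Then $U-V=g+h$ with
\[
g=-2\Re(\bar s\zeta),\qquad h=2\Re\bigl(\bar s(\ln(1-\zeta)+\zeta)\bigr).
\]
The quantities $\norm{g'}_1$, $\nH g$ and $m(g)$ are bounded uniformly in $n$. By \eqref{eq:apriori1}, so is each moment of $e^{S_g}$.

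Next, $h=O(\abs x^{-2})$ for $\abs x\ge1$ and $h=2\Re s\ln\abs x+O(1)$ for $\abs x\le1$. Choose $q>1$ with $2q\Re s>-1$. Then $\norm{e^{qh}-1}_1\lesssim1$, so $\int e^{qS_h}d\mu_1\lesssim1$ by \eqref{eq:ruelle}. By H\"older's inequality, $e^{S_g+S_h}$ is bounded in $L_{1+\varepsilon}(\mu_1)$ whenever $1+\varepsilon<q$.
\end{proof}

Lemma~\ref{l:apriori} now follows from \eqref{eq:apriori1} and Lemma~\ref{l:21}. Here and below we use that $\int e^{\pm X}d\mu\lesssim1$ implies $\norm X_{\psi,\mu}\lesssim1$.

\section{Proof of Lemma \ref{l:low}}\label{sect:low}
The noise in the motion \eqref{eq:speed} is described by
\[
N_h(\eta)=\sum_j\bigl(nw_j(\eta)-1\bigr)h(x_j(\eta)),\qquad N_h=N_h(0).
\]

\begin{lemma}\label{l:noise}
If $h$ has only frequencies in $[-1,1]$, then $\norm{N_h(\eta)}_{\psi,\mu_0}\lesssim\norm h_2$ for every $\eta$.
\end{lemma}
\begin{proof}
By rotation invariance of $\mu_0$ we may take $\eta=0$. By Lemma~\ref{l:01} we may then replace $\mu_0$ with $\mu_1$. We may also assume that $h$ is real and $\norm h_2=1/4$. Then $\norm h_\infty\le\sum\abs{h_k}\le1/4$.

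Realize the weights as $w_j=G_j/G$, where the $G_j$ are independent Gamma variables of shape $\beta/2$ and $G=\sum G_j$. The sum $G$ is independent of the weights and has mean $n\beta/2$. Put $b_j=h(x_j)-S_h/n$. Then
\[
\sum_jb_j=0,\qquad\abs{b_j}\le\frac12,\qquad\sum_jb_j^2\le S_{h^2},\qquad\sum_jG_jb_j=\frac GnN_h.
\]
Conditionally on the points, Jensen's inequality gives
\[
\mathbf E\bigl[e^{\pm\beta N_h/2}\bigm|x\bigr]\le\mathbf E\bigl[e^{\pm\sum G_jb_j}\bigm|x\bigr]=\prod_j(1\mp b_j)^{-\beta/2}\le e^{\beta S_{h^2}/2}.
\]
By \eqref{eq:ruelle}, the $\mu_1$-integral of the right-hand side is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:low}]
Let $e_\xi(x)=e^{i\xi x}$. By \eqref{eq:speed},
\[
\Bigl(\frac d{d\eta}-i\xi\Bigr)S_{e_\xi}(\eta)=i\xi N_{e_\xi}(\eta).
\]
Both $S_{e_\xi}$ and $N_{e_\xi}$ are smooth and $2\pi$-periodic in $\eta$. So for $j\ne0$ and $\abs\xi<1$, the $j$-th Fourier coefficient of the first equals $\xi/(j-\xi)$ times that of the second. The zeroth coefficient of $S_{e_\xi}$ is $M_{e_\xi}$. Summing the Fourier series at $\eta=0$ yields
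\begin{equation}\label{eq:identity}
S_f-M_f=\int_0^{2\pi}N_{f^\eta}(\eta)\frac{d\eta}{2\pi},\qquad
f^\eta=\sum_kf_k\Bigl(\sum_{j\ne0}\frac{\xi e^{-ij\eta}}{j-\xi}\Bigr)e_\xi,\quad\xi=\frac kn.
\end{equation}
The inner series converges in $L_2(d\eta)$, and the functions $f^\eta$ are deterministic. By Parseval's identity,
\[
\int_0^{2\pi}\norm{f^\eta}_2^2\frac{d\eta}{2\pi}=2\pi n\sum_k\abs{f_k}^2\sum_{j\ne0}\frac{\xi^2}{(j-\xi)^2}\lesssim\kappa^{-2}\norm f_*^2.
\]
Minkowski's inequality and Lemma~\ref{l:noise} give $\norm{S_f-M_f}_{\psi,\mu_0}\lesssim\kappa^{-1}\norm f_*$. By \eqref{eq:gauss0}, we also have $\norm{M_f-m(f)}_{\psi,\mu_0}\lesssim\nH f$. It remains to recall that $\mu_2\prec\mu_0$.
\end{proof}

\section{Proof of Lemma \ref{l:high}}\label{sect:high}
By homogeneity, the symmetry $f\mapsto-f$ and Lemma~\ref{l:21}, it suffices to find a constant $c>0$ such that
\begin{equation}\label{eq:goal}
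0<\nH f+\Lambda\norm{f_+}_{L_2(\varpi)}\le c\quad\Longrightarrow\quad\int e^{S_f}d\mu_1\lesssim1.
\end{equation}

\subsection{The expansion and the complex shift}
Put $\phi_{\pm1}=f_\pm$ and $\phi_0=e^f-1-f\ge0$. These are entire functions of $x$, and
\begin{equation}\label{eq:expansion}
e^{S_f}=\sum_{J\subset\{1,\dots,n\}}\ \sum_{\sigma\colon J\to\{0,\pm1\}}\ \prod_{j\in J}\phi_{\sigma_j}(x_j).
\end{equation}
We call the points $x_j$ with $j\in J$ \emph{marked}, and those with $\sigma_j\ne0$ \emph{charged}.

Let $f^*(x)$ be the supremum of the Poisson integral of $\abs{f_+}$ over the vertical ray above $x$. If $\xi_0\ge1-\kappa$ is the lowest frequency of $f_+$, then $e^{-i\xi_0x}f_+$ is bounded and holomorphic in the upper half-plane. Also $f_-=\overline{f_+}$ on the real axis. Hence
\begin{equation}\label{eq:gain}
\abs{f_\pm(x\pm iv)}\le e^{-(1-\kappa)v}f^*(x),\qquad v\ge0.
\end{equation}

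Let $t=4/\beta$, and let $L\ge220$ be a constant to be chosen later. Until it is chosen, no implicit constant depends on $L$. Fix $J$ and $\sigma$, and put $N=\abs J$. For $j\in J$ define
\[
d_j=\min\Bigl(\abs{x_j},\ \min_{i\in J\setminus\{j\}}\abs{x_i-x_j}\Bigr),\qquad h_j=\ln_+\frac{d_j}{2L}.
\]
We shall shift the points by $i$ times the function
\[
y(x)=t\sum_{j\in J}\sigma_j\ln_+\frac{d_j/2}{\max(\abs{x-x_j},L)}.
\]

The $j$-th summand is supported in $\abs{x-x_j}\le d_j/2$, and these arcs have disjoint interiors. It follows that
\begin{equation}\label{eq:y}
y(x_j)=t\sigma_jh_j\ \ (j\in J),\qquad y(x)=0\ \ (\abs x\le L),\qquad\abs{y(x)-y(x')}\le2t\ln(1+\abs{x-x'}).
\end{equation}
Extend each summand radially to the half-disc of radius $d_j/2$ about $x_j$. These half-discs do not overlap, and the $j$-th extension has Dirichlet energy $\pi t^2\sigma_j^2h_j$. By \eqref{eq:douglas},
\begin{equation}\label{eq:energy}
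\frac\beta4\nH y^2\le\frac{\beta t^2}8\sum_{j\in J}\sigma_j^2h_j=\frac2\beta\sum_{j\in J}\sigma_j^2h_j.
\end{equation}

To compare sums over the points with integrals, we use a Whitney decomposition. Divide $\T_n$ into the cells $I_a=[2\pi a,2\pi(a+1))$, $a\in\Z/n\Z$. For a set $A\subset\Z/n\Z$ containing $0$, put
\[
\delta(x)=\max\Bigl(L,\ \dist\bigl(x,\textstyle\bigcup_{a\in A}I_a\bigr)\Bigr).
\]
Suppose that $2\pi n\ge L$. Partition $\T_n$ into the maximal dyadic arcs $W$ satisfying $10\abs W\le\inf_W\delta$. Since $\delta$ is $1$-Lipschitz, we have $10\abs W\le\delta\le22\abs W$ on $W$. In particular $\abs W\ge L/22\ge10$, and
\begin{equation}\label{eq:whitney}
\sum_W\abs W^{-1/8}\lesssim\int\delta^{-9/8}dx\lesssim\abs A.
\end{equation}
Let $\nu=\sum_{j=1}^n\delta_{x_j}$ be the counting measure of all the points, and let $\nu_0=dx/2\pi$. Define
\[
\varepsilon_W=\frac1{\abs W}\sup_{\text{arcs }I\subset W}\abs{\nu(I)-\nu_0(I)},\qquad
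\mathcal E_A=\sum_W\abs W^{1/4}\varepsilon_W^2.
\]
If $2\pi n<L$, then $y\equiv0$, and we put $\mathcal E_A=0$.

\begin{lemma}\label{l:shift}
Let $A=A(x)$ consist of $0$ and of the indices of the cells containing marked points. There is a constant $C_0$ such that
\[
\abs[\Big]{\int\prod_{j\in J}\phi_{\sigma_j}(x_j)\,d\mu_1}\le C^{N+1}\int e^{C_0\mathcal E_A}\prod_{\sigma_j\ne0}e^{-\gamma h_j}f^*(x_j)\prod_{\sigma_j=0}\phi_0(x_j)\,d\mu_1.
\]
\end{lemma}
\begin{proof}
The claim is trivial if $2\pi n<L$, so assume the opposite.

\textbf{Deformation of the contour}

Split the domain of integration into chambers according to the order of the points in $(0,2\pi n)$. Consider, for instance, the chamber $0<x_1<\dots<x_n<2\pi n$. There the integrand is a constant multiple of the restriction to real $Z$ of
\[
\prod_{i<j}\Bigl(\sin\frac{Z_j-Z_i}{2n}\Bigr)^\beta\prod_{i}e^{V(Z_i)}\prod_{j\in J}\phi_{\sigma_j}(Z_j),
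\]
where $V(Z)=\bar s\ln(1-re^{iZ/n})+s\ln(1-re^{-iZ/n})$. This function is holomorphic in the tube over the chamber. Indeed, there the sines have positive real part and the arguments of the logarithms avoid $(-\infty,0]$.

Apply Stokes' theorem to the Lipschitz homotopy
\[
Z_j=x_j+i\tau y(x_j),\qquad1\le j\le n,\quad0\le\tau\le1,
\]
on the chamber with its faces moved inwards by a small $\epsilon$. On a face $x_{j+1}-x_j=\epsilon$ the integrand is $O(\epsilon^\beta)$. On the faces $x_1=\epsilon$ and $x_n=2\pi n-\epsilon$, one of the $Z_j$ is constant by \eqref{eq:y}, so $dZ_1\wedge\dots\wedge dZ_n$ vanishes. Letting $\epsilon\to0$, we see that the integral can be computed on the contour $Z_j=x_j+iy(x_j)$.

\textbf{The Jacobian and the potential}

The function $y$ depends only on the marked points, so the Jacobian matrix is block triangular. Each row of the marked block has bounded norm, because $h_j$ is a Lipschitz function of the marked points with an absolute constant. By Hadamard's inequality this block contributes at most $C^N$. The unmarked block is diagonal and contributes at most $\exp\bigl(\frac12\sum y'(x_j)^2\bigr)$. Note that $\abs{y'}\le t/\delta$.

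The function $V$ is real on the real axis, and $\abs{V''(x+iv)}\lesssim\abs x^{-2}$. By \eqref{eq:y},
\[
\Re V(x+iy(x))-V(x)\lesssim y(x)^2\abs x^{-2}\lesssim\delta(x)^{-3/2}.
\]
Since $\nu(W)\le\abs W(1+\varepsilon_W)$, the unmarked block and the potential together contribute at most
\begin{equation}\label{eq:cost1}
\exp\Bigl(C\sum_W\abs W^{-1/2}(1+\varepsilon_W)\Bigr).
\end{equation}

\textbf{The interaction}

Put
\[
H(x,x')=\biggl(\frac{y(x)-y(x')}{2n\sin\frac{x-x'}{2n}}\biggr)^2,\qquad H(x,x)=0.
\]
We have $\abs{\sin(u+iv)}^2=\sin^2u+\sinh^2v$ and $\norm y_\infty\lesssim\ln n$. So the shift multiplies the modulus of the product of sines by at most
\begin{equation}\label{eq:cost2}
\exp\Bigl(\frac\beta4\Bigl(1+\frac Cn\Bigr)\iint H\,d\nu\,d\nu\Bigr).
\end{equation}
By \eqref{eq:douglas}, $\iint H\,d\nu_0\,d\nu_0=\nH y^2$. We now estimate the difference between these two double integrals.

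For arcs $W,W'$ of the partition put $\varrho=\abs W+\abs{W'}+\dist(W,W')$. We claim that on $W\times W'$ the supremum of $H$, and its total variation in either variable with the other one fixed, are $O(\varrho^{-2}\ln^2\varrho)$.

Suppose first that $\dist(W,W')>\max(\abs W,\abs{W'})$. Then $\abs{x-x'}\asymp\varrho$, and the claim follows from \eqref{eq:y} and $\abs{y'}\le t/\delta$. In the remaining case, $\delta\asymp\varrho$ on the shortest arc containing $W\cup W'$. This arc meets the supports of at most two nonzero summands of $y$, because $\delta\le d_j/2$ on the support of the $j$-th one. So $y'$ has supremum and total variation $O(1/\varrho)$ on the arc. The claim then follows from
\[
\frac{y(x)-y(x')}{x-x'}=\int_0^1y'\bigl(x'+\tau(x-x')\bigr)d\tau.
\]

Integration by parts shows that $\abs{\int_WF\,d(\nu-\nu_0)}$ is at most $\abs W\varepsilon_W$ times the sum of the supremum of $\abs F$ and the total variation of $F$ on $W$. Apply this to both terms of $\nu\otimes\nu-\nu_0\otimes\nu_0=(\nu-\nu_0)\otimes\nu+\nu_0\otimes(\nu-\nu_0)$. We obtain
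\begin{align*}
\iint H\,d\nu\,d\nu-\nH y^2&\lesssim\sum_{W,W'}\abs W\abs{W'}\frac{\ln^2\varrho}{\varrho^2}\bigl(\varepsilon_W+\varepsilon_{W'}+\varepsilon_W\varepsilon_{W'}\bigr)\\
&\lesssim\sum_W(\varepsilon_W+\varepsilon_W^2)\ln^2\abs W\lesssim\sum_W\abs W^{-1/8}+\mathcal E_A.
\end{align*}
The second inequality uses symmetry and the bound $\sum_{W'}\abs{W'}\varrho^{-2}\ln^2\varrho\lesssim\abs W^{-1}\ln^2\abs W$.

Together with \eqref{eq:energy}, \eqref{eq:whitney} and $h_j\le\ln n$, this shows that the product of \eqref{eq:cost1} and \eqref{eq:cost2} is at most
\[
C^{N+1}e^{C_0\mathcal E_A}\prod_{\sigma_j\ne0}e^{2h_j/\beta}.
\]
Finally, uncharged marked points are not moved, and for a charged point \eqref{eq:gain} gives $\abs{\phi_{\sigma_j}(Z_j)}\le e^{-(1-\kappa)th_j}f^*(x_j)$. Since $(1-\kappa)t-2/\beta=\gamma$, the lemma follows.
\end{proof}

\subsection{Exponential moments of the discrepancy}
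\begin{lemma}\label{l:discrepancy}
If $L$ is large enough, depending only on $\beta$ and $s$, then $\int e^{2C_0\mathcal E_A}d\mu_1\le C^{\abs A}$ for every fixed set $A\ni0$.
\end{lemma}
\begin{proof}
We may assume that $2\pi n\ge L$. For each $W$ choose a family $\mathcal G_W$ of $O(\abs W)$ trapezoidal functions with values in $[0,1]$ and slopes $0,\pm1$, supported within distance $2$ of $W$. We choose it so that the indicator of each initial subarc of $W$ lies between two members whose integrals differ by $O(1)$. Put $X_g=M_g-m(g)$. By \eqref{eq:mean} and \eqref{eq:interlace},
\[
\abs W^2\varepsilon_W^2\lesssim\abs W+\sum_{g\in\mathcal G_W}X_g^2.
\]
In view of \eqref{eq:whitney} and $\mu_1\prec\mu_0$, it suffices to bound
\[
\mathcal I=\int\exp\Bigl(\frac12\sum_W\sum_{g\in\mathcal G_W}\alpha_g^2X_g^2\Bigr)d\mu_0,\qquad\alpha_g^2=C_1\abs W^{-7/4},
\]
for a certain constant $C_1$. Let $\zeta_g$ be independent standard real Gaussians, and let $\mathsf G$ be the Gram matrix of the functions $\alpha_gg$ for the seminorm $\nH\cdot$. Linearizing the squares and applying \eqref{eq:gauss0}, we get
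\[
\mathcal I=\E_\zeta\int e^{\sum\zeta_g\alpha_gX_g}d\mu_0\le\E_\zeta\,e^{\langle\zeta,\mathsf G\zeta\rangle/\beta}\le e^{2\Tr\mathsf G/\beta},
\]
provided that $\norm{\mathsf G}\le\beta/4$.

Extend $g\in\mathcal G_W$ to $\T_n\times\R_+$ as $g(x)(1-v\abs W^{-1/2})_+$. This extension has Dirichlet energy $O(\abs W^{1/2})$. So the energies of the extended functions $\alpha_gg$, $g\in\mathcal G_W$, add up to $O(\abs W^{-1/4})$. Moreover, each point lies in the supports of extensions from at most two families. By \eqref{eq:douglas} and the Cauchy--Schwarz inequality,
\[
\norm{\mathsf G}\lesssim\max_W\abs W^{-1/4}\lesssim L^{-1/4},\qquad\Tr\mathsf G\lesssim\sum_W\abs W^{-1/4}\lesssim\abs A.
\]
For large $L$ this proves the lemma.
\end{proof}

We fix such an $L$. From now on constants may depend on it.

\subsection{Summation over the marked points}
Put $u_a=\norm{f^*}_{L_2(I_a)}$, $v_a=\norm{\phi_0}_{L_2(I_a)}$ and $\varpi_a=(1+\abs a/R)^\vartheta$, where $\abs a$ is the distance to $0$ in $\Z/n\Z$. We first record what the hypothesis of \eqref{eq:goal} says about these numbers.

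The weight $\varpi$ satisfies Muckenhoupt's condition $A_2$ with a constant depending only on $\vartheta$. Hence the maximal function and the Riesz projection are bounded on $L_2(\varpi)$, uniformly in $n$ and $R$ \cite{M,HMW}. In particular, $\sum\varpi_au_a^2\lesssim c^2\Lambda^{-2}\lesssim c^2$. Considering separately $\abs b\ge\abs{a-b}$ and $\abs b<\abs{a-b}$, we see that
\[
\sup_a\sum_{b\ne a}\varpi_b^{-1}\abs{a-b}^{-2\gamma}\lesssim\Lambda^2.
\]
The Cauchy--Schwarz inequality and the bound $2u_au_b\le u_a^2\varpi_a/\varpi_b+u_b^2\varpi_b/\varpi_a$ now give
\begin{equation}\label{eq:u}
\sup_a\sum_{b\ne a}u_b\abs{a-b}^{-\gamma}\lesssim c,\qquad\sum_au_a^2+\sum_{a\ne b}u_au_b\abs{a-b}^{-2\gamma}\lesssim c^2.
\end{equation}

Next let
\[
\mathcal N_a^2=\int_{I_a}f^2\,dx+\iint_{I_a\times I_a}\frac{(f(x)-f(x'))^2}{(x-x')^2}\,dx\,dx'.
\]
Since $f$ has no low frequencies, \eqref{eq:douglas} gives $\sum\mathcal N_a^2\lesssim\nH f^2\le c^2$. The critical Sobolev embedding on an interval states that $\norm f_{L_q(I_a)}\lesssim\sqrt q\,\mathcal N_a$ for $q\ge2$. Therefore, for $c\le1$,
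\begin{equation}\label{eq:v}
\sum_av_a\le\sum_a\sum_{q\ge2}\frac1{q!}\norm f_{L_{2q}(I_a)}^q\lesssim\sum_a\mathcal N_a^2\lesssim c^2.
\end{equation}

Apply Lemma~\ref{l:shift} to each term of \eqref{eq:expansion}. The resulting integrands are nonnegative. We regroup them according to the numbers $k_a$ of charged points and $l_a$ of uncharged marked points in each cell. These numbers determine both $A$ and $N=\sum(k_a+l_a)$.

For $a\in A\setminus\{0\}$ let $D_a$ be the distance from $a$ to $A\setminus\{a\}$. Call such an $a$ \emph{single} if $(k_a,l_a)=(1,0)$. The marked point in a single cell has $d_j\ge2\pi(D_a-1)$, so $e^{-\gamma h_j}\lesssim D_a^{-\gamma}$. For the other charged points we use $e^{-\gamma h_j}\le1$. There are at most $2^N$ choices of signs. Thus the contribution of given $(k,l)$ is at most
\[
C^{N+1}\prod_{a\text{ single}}D_a^{-\gamma}\int e^{C_0\mathcal E_A}Y_{k,l}\,d\mu_1,\qquad
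Y_{k,l}=\sum_{J',J''}\ \prod_{j\in J'}f^*(x_j)\prod_{j\in J''}\phi_0(x_j).
\]
Here $J',J''$ run over the pairs of disjoint sets having, respectively, $k_a$ and $l_a$ points in each $I_a$.

Let $h$ be equal to $f^*/u_a+\phi_0/v_a$ on $I_a$ for $a\in A$, and to $0$ elsewhere. Then
\[
Y_{k,l}\le\prod_au_a^{k_a}v_a^{l_a}\prod_{j=1}^n\bigl(1+h(x_j)\bigr),\qquad\norm{2h+h^2}_1\lesssim\abs A.
\]
The Cauchy--Schwarz inequality, \eqref{eq:ruelle} and Lemma~\ref{l:discrepancy} therefore bound the contribution of $(k,l)$ by
\[
C\prod_a(Cu_a)^{k_a}(Cv_a)^{l_a}\prod_{a\text{ single}}D_a^{-\gamma}.
\]
For small $c$ we can sum the geometric series in $k_a$ and $l_a$ with $A$ fixed. With $b_a=C(u_a^2+v_a)$, this gives
\begin{equation}\label{eq:sets}
\int e^{S_f}d\mu_1\lesssim\sum_{A\ni0}\ \prod_{a\in A\setminus\{0\}}\bigl(Cu_aD_a^{-\gamma}+b_a\bigr).
\end{equation}

Expand the product. Whenever the first summand is chosen at $a$, draw an arrow from $a$ to its nearest neighbour in $A$. We break ties by a fixed total order on unordered pairs, so that the only directed cycles have length two. Arrows join elements that are consecutive in the cyclic order of $A$. So each connected component consists of a centre and two chains, possibly empty, pointing towards it. The centre is the vertex $0$, or a vertex of weight $b_a$, or a two-cycle of weight $C^2u_au_b\abs{a-b}^{-2\gamma}$.

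Sum over the positions of the vertices of a chain, starting from its free end. If $c$ is small, each vertex gives a factor at most $1/2$ by \eqref{eq:u}. The sum over both chains and all their lengths is then at most $4$. Dropping all constraints between different components, we bound the sum in \eqref{eq:sets} by
\[
4\exp\Bigl(4\sum_ab_a+4C^2\sum_{a\ne b}u_au_b\abs{a-b}^{-2\gamma}\Bigr).
\]
This is $O(1)$ by \eqref{eq:u} and \eqref{eq:v}. We have proved \eqref{eq:goal}, and with it Lemma~\ref{l:high}.\qed

\section{Proof of Lemma \ref{l:smooth}}\label{sect:smooth}
We follow Johansson's loop equation method \cite{J,La}. In this section constants may depend on $K$.

Let $\tilde f=-i\sum\sgn(k)f_kz^k$ be the conjugate function, and put $v=\tilde f-\tilde f(0)$. Integrate by parts along the vector field $\sum v(x_j)\partial_{x_j}$. There are no boundary terms, since $\beta>0$, $v(0)=0$ and $2\Re s>-1$. We get
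\begin{equation}\label{eq:loop}
\E\bigl[(\mathcal D+i\tau S_{vf'})e^{i\tau\oS_f}\bigr]=0,\qquad
\mathcal D=S_{v'}+S_{vU'}+\frac\beta{2n}\sum_{i<j}\bigl(v(x_i)-v(x_j)\bigr)\cot\frac{x_i-x_j}{2n},
\end{equation}
where
\[
U'=\frac in\,\frac{\bar sz+s}{z-1}=\frac1n\Bigl(\Re s\cot\frac x{2n}+\Im s\Bigr).
\]
Put $T_k=\sum_jz_j^k$ and $Q_k=\sum_{0<a<k}T_aT_{k-a}$. For $k\ge1$ we have
\[
\sum_{i<j}(z_i^k-z_j^k)\frac{z_i+z_j}{z_i-z_j}=(n-k)T_k+Q_k.
\]
It follows that
\begin{equation}\label{eq:D}
\mathcal D=\frac\beta2(S_f-nf_0)+\Bigl(1-\frac\beta2\Bigr)S_{v'}+S_{vU'}+\frac\beta n\Re\sum_{k\ge1}f_kQ_k.
\end{equation}

\textbf{The linear terms}

The singular integral formula for $\tilde f$ gives $\abs{\tilde f^{(j)}(x)}\lesssim R(R+\abs x)^{-1-j}$ for $j\le2$. Hence each of the functions $h=v'$, $vf'$, $vU'$ satisfies $\abs h\lesssim(R+\abs x)^{-1}$ and $\abs{h'}\lesssim(R+\abs x)^{-2}$. By Lemma~\ref{l:apriori} and \eqref{eq:mean}, we have $S_h=\frac1{2\pi}\int h\,dx+O(R^{-1/2})$ in $L_1(\P_n^{\beta,s})$. The three values of $\frac1{2\pi}\int h\,dx$ are, respectively,
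\[
0,\qquad-\nH f^2,\qquad2\Re\Bigl(s\sum_{k\ge1}f_k\Bigr).
\]

\textbf{The quadratic term}

For $0<u\le R$ put $\mathcal S_u(x)=n^{-1}\sum_{k\ge1}T_ke^{-k(u+ix)/n}$. This is the additive functional of a function $g$ for which $\norm{g'}_1$, $\nH g$ and $m(g)$ are $O(1/u)$. So $\E\abs{\mathcal S_u(x)}^2\lesssim u^{-2}$ by Lemma~\ref{l:apriori}. The identity
\[
1=e^{-\xi R}\sum_{j=0}^2\frac{(\xi R)^j}{j!}+\frac12\int_0^R\xi^3u^2e^{-\xi u}du
\]
gives
\[
\frac{2\pi}n\sum_{k\ge1}f_kQ_k=\sum_{j=0}^2\frac{(-iR)^j}{j!}\int f^{(j)}\mathcal S_R^2\,dx+\frac i2\int_0^Ru^2\int f'''\mathcal S_u^2\,dx\,du.
\]
Since $\norm{f^{(j)}}_1\lesssim R^{1-j}$, this expression is $O(1/R)$ in $L_1(\P_n^{\beta,s})$.

\textbf{Conclusion}

At $\tau=0$, equation \eqref{eq:loop} reads $\E\mathcal D=0$. Together with \eqref{eq:D}, it gives the formula for $\E S_f$ and shows that $\mathcal D=\frac\beta2\oS_f+O(R^{-1/2})$ in $L_1$. For general $\tau$ it then says that $\varphi(\tau)=\E e^{i\tau\oS_f}$ satisfies
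\[
\varphi'(\tau)=-\frac2\beta\nH f^2\,\tau\varphi(\tau)+O\bigl((1+\abs\tau)R^{-1/2}\bigr),\qquad\varphi(0)=1.
\]
Solving this equation completes the proof.\qed

\section{Proofs of Theorems \ref{th:circle}, \ref{th:line} and \ref{th:estimate}}\label{sect:conclusion}
\begin{proof}[Proof of Theorem \ref{th:estimate}]
We may assume that $f$ is real. Put $\Sigma_R=\sum_{1\le d\le R}d^{-4/\beta}$, and choose the parameters of Lemma~\ref{l:high} as follows.
\begin{itemize}
\item If $\beta<4$, take $\vartheta=0$ and a fixed $\kappa$ so small that $2\gamma>1$.
\item If $\beta\ge4$, take $\vartheta=1-1/\beta$ and $\kappa=1/(4+\ln R)$. Then $\vartheta+2\gamma\ge1+1/\beta$ and $R^\kappa\le e$.
\end{itemize}
In both cases $\Lambda^2\lesssim\Sigma_R$.

Split $f=f^{\rm lo}+f^{\rm hi}$, where $f^{\rm hi}$ carries the frequencies $\abs\xi\ge1-\kappa$. Let $\chi$ be a Schwartz function on $\R$ with integral $1$ and spectrum in $[-1/2,1/2]$. Then $f^{\rm hi}_+$ is obtained from $f-\chi*f$ by a modulated Riesz projection. Also $\varpi\lesssim1+\abs u$ on the support of $f-f(\cdot-u)$. Therefore
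\[
\norm{f^{\rm hi}_+}_{L_2(\varpi)}\lesssim\int_\R\abs{\chi(u)}(1+\abs u)^{1/2}\norm{f-f(\cdot-u)}_2\,du\lesssim\norm f_*.
\]

Lemma~\ref{l:high} extends to $f^{\rm hi}$ by Fatou's lemma, applied along an almost everywhere convergent subsequence of partial Fourier sums. By \eqref{eq:mean}, $\abs{m(f^{\rm hi})}\lesssim\nH f$. Adding the bound of Lemma~\ref{l:low}, we arrive at
\begin{equation}\label{eq:main}
\norm{S_f-m(f)}_\psi\lesssim\nH f+\kappa^{-1}\norm{f^{\rm lo}}_*+\Sigma_R^{1/2}\norm f_*.
\end{equation}
The same bound follows for $\abs{\E S_f-m(f)}$, and hence for $\norm{\oS_f}_\psi$. It remains to note that $\kappa^{-1}+\Sigma_R^{1/2}\lesssim\Lambda_R$.
\end{proof}

In the next two proofs we may assume that $p\le1$, and constants may depend on $p$. Admissibility means exactly that $\Lambda_R\lesssim R^{p-1/2}$.

\begin{proof}[Proof of Theorem \ref{th:circle}]
Since $\min(k^2/n,n)\le n^{1-2p}\abs k^{2p}$, the bound \eqref{eq:main} with $R=n$ gives
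\begin{equation}\label{eq:uniform}
\norm{\oS_h}_\psi+\abs{\E S_h-m(h)}\lesssim\norm h_{H_p}
\end{equation}
for all $h\in H_p(\T)$, uniformly in $n$.

Let $g$ be a fixed trigonometric polynomial. By Lemma~\ref{l:smooth} with $R=n$, the pair $(\oS_{\Re g},\oS_{\Im g})$ converges in law to a Gaussian vector. By Lemma~\ref{l:apriori}, all its exponential moments stay bounded. So both claims of the theorem hold for $g$, and $\E\abs{e^{\oS_g}}^2\to\exp(4\nH{\Re g}^2/\beta)$.

The exponential series shows that $\norm{e^X-1}_{L_2}\lesssim\norm X_\psi$ when $\norm X_\psi\le1/10$. Thus, if $g$ is close enough to $f$ in $H_p$, the Cauchy--Schwarz inequality and \eqref{eq:uniform} give
\[
\limsup_{n\to\infty}\E\abs[\big]{e^{\oS_f}-e^{\oS_g}}\lesssim e^{2\nH g^2/\beta}\norm{f-g}_{H_p}.
\]
Letting $g\to f$ proves the first claim. The second follows in the same way from \eqref{eq:uniform}.
\end{proof}

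\begin{proof}[Proof of Theorem \ref{th:line}]
Let $g\in C_c^\infty(\R)$ be supported in $[-\pi b,\pi b]$, $b\ge1$, and let $R\ge2$. For $n\ge bR$ regard $g^R=g(\cdot/R)$ as a function on $\T_n$. As $n\to\infty$, the variable $S_{g^R}$ converges in law to the corresponding functional of $\P^{\beta,s}$. By Lemma~\ref{l:apriori} and \eqref{eq:mean}, its moments and exponential moments converge as well.

The Fourier coefficients of $g^R$ are $\frac Rn\hat g(kR/n)$. Hence
\[
\nH{g^R}^2\to\int\abs\lambda\abs{\hat g}^2d\lambda,\qquad
\norm{g^R}_*^2\to2\pi R\int\min(\lambda^2/R^2,1)\abs{\hat g}^2d\lambda\le2\pi R^{1-2p}\norm g_{H_p}^2.
\]
Theorem~\ref{th:estimate}, with $bR$ in place of $R$, now shows that under $\P^{\beta,s}$
\begin{equation}\label{eq:uniformline}
\norm{\oS_{g(\cdot/R)}}_\psi\lesssim\norm g_{H_p},\qquad R\ge2.
\end{equation}
The constant depends on $b$ only if $\beta\ge4$. So the map $g\mapsto\oS_{g(\cdot/R)}$ extends by continuity to all the functions in the theorem, and \eqref{eq:uniformline} holds for the extension.

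For compactly supported functions this extension is the usual centred sum. Indeed, Lemmas~\ref{l:ruelle} and~\ref{l:21} give an integer $q$ such that $\E_n^{\beta,s}S_{\abs h}\le C_b\norm h_q$ for continuous $h$ supported in $[-\pi b,\pi b]$. The intensity measure of $\P^{\beta,s}$ inherits this bound, and $H_{1/2}(\R)$ embeds continuously in $L_q(\R)$.

The estimates of Lemmas~\ref{l:apriori} and~\ref{l:smooth} are uniform in $n$, so they pass to the limit and prove the theorem for $g\in C_c^\infty(\R)$. The approximation argument of the previous proof, with \eqref{eq:uniformline} in place of \eqref{eq:uniform}, gives the general case.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sect:sharp}
Here $s=0$ and $\beta\ge4$. Fix a nonzero smooth function $\chi\ge0$ supported in $(-\pi,\pi)$; constants may depend on it. For a large integer $R\le n$ consider
\[
g(x)=\chi(x/R)\cos x,\qquad\abs x\le\pi n.
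\]

\begin{lemma}\label{l:lower}
Under $\P_n^{\beta,0}$ we have $\norm{\oS_g}_\psi^2\lesssim R\Sigma_R\lesssim\Var S_g$.
\end{lemma}
\begin{proof}
The frequencies of $g^{\rm lo}$ are at distance at least $\kappa$ from $\pm1$. Therefore
\[
\norm{g^{\rm lo}}_*\le\kappa^{-1}\norm{(\chi(\cdot/R))'}_2\lesssim\kappa^{-1}R^{-1/2}.
\]
Also $\nH g^2+\norm g_*^2\lesssim R$. The first inequality now follows from \eqref{eq:main}.

\textbf{The case $\beta>4$}

By a change of variable and integration by parts,
\[
\int_0^{2\pi}S_g(\eta)e^{i\eta}d\eta=\int ge^{i\Psi_n}d\Psi_n=i\int g'B_n\,dx.
\]
Rotation invariance and Bessel's inequality give $\Var S_g\gtrsim\mathbf E\abs{\int g'B_n\,dx}^2$. By \eqref{eq:schur}, for $1\le l\le n$,
\[
\mathbf E[B_n\mid a_0,\dots,a_{l-1}]=z^{n-l}B_l\prod_{k=l}^{n-1}\frac{\beta k}{2+\beta k},
\]
and the product is of order $(l/n)^{2/\beta}$.

Take $l=\max(1,\lfloor\epsilon n/R\rfloor)$ with a small constant $\epsilon$. Write $z^{n-l}B_l=e^{ix}e^{i\alpha(x)}$, where $\alpha=\Psi_l-lx/n$. If $l=1$, then $\alpha$ is constant. Otherwise we use $\Psi_l'\ge0$ and $\mathbf E\Psi_l'=l/n$ to see that the total variation of $\alpha$ on $[-\pi R,\pi R]$ has mean at most $4\pi\epsilon$. So with probability at least $1/2$,
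\[
\abs[\Big]{\int g'e^{ix}e^{i\alpha}dx}\ge\abs[\Big]{\int ge^{ix}dx}-8\pi\epsilon\norm{g'}_1\gtrsim R.
\]
Jensen's inequality now gives $\Var S_g\gtrsim R^{2-4/\beta}\asymp R\Sigma_R$.

\textbf{The case $\beta=4$}

Here we use the exact formula for the circular symplectic ensemble \cite{JM}:
\[
\E\abs{T_k}^2=\frac k2+\frac k4\sum_{j=1}^k\frac1{n+1/2-j},\qquad1\le k\le n.
\]
For a small constant $\epsilon$ and $0\le n-k\le\epsilon n/R$, we have $\E\abs{T_k}^2\gtrsim n\ln R$ and $\abs{g_k}\gtrsim R/n$. There are at least $\epsilon n/R$ such $k$. Hence
\[
\Var S_g=\sum_{k\ne0}\abs{g_k}^2\,\E\abs{T_k}^2\gtrsim R\ln R\asymp R\Sigma_R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $\mathcal H$ be either of the two real Hilbert spaces in the theorem. For $f\in\mathcal H$ let $X_Rf$ denote $\oS_f$ under $\P_R^{\beta,0}$ in the first case, and $\oS_{f(\cdot/R)}$ under $\P^{\beta,0}$ in the second. By Theorem~\ref{th:estimate} and its limit as $n\to\infty$, each $X_R$ is a continuous linear map from $\mathcal H$ to $L_2$.

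Put $f^R(x)=\chi(x)\cos Rx$, so that $\norm{f^R}_{H_p}\lesssim R^p$. Apply Lemma~\ref{l:lower} with $n=R$ in the first case and with $n\to\infty$ in the second. The Paley--Zygmund inequality gives a constant $c>0$ such that, for all large $R$,
\begin{equation}\label{eq:PZ}
\P\bigl(\abs{X_Rf^R}>c\sqrt{R\Sigma_R}\bigr)\ge c.
\end{equation}
Since $p$ is not admissible, $R^{-p}\sqrt{R\Sigma_R}\to\infty$.

The sets $F_M=\{f\in\mathcal H:\ \sup_R\P(\abs{X_Rf}>M)\le c/3\}$, $M\in\mathbb N$, are closed. Their union contains every $f$ for which the family $(X_Rf)_R$ is tight. If some $F_M$ contained a ball, then by taking differences we would have $\sup_R\P(\abs{X_Rf}>2M)\le2c/3$ on a ball around $0$. This contradicts \eqref{eq:PZ}. So every $F_M$ is nowhere dense, and the theorem follows.
\end{proof}

\end{document}
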